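\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Light scattering from two-dimensional self-affine metal surfaces with
vanishing cutoff: Far-field convergence and power-law divergence of the near field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider light scattered by a lossy metal bounded by a two-dimensional,
self-affine Gaussian surface, using the full three-dimensional Maxwell equations.
As the lower scale cutoff $\xi$ tends to zero, the far field and the absorption
converge at a power rate. The near field behaves differently. We prove that, with
probability one, its largest intensity grows at least as a negative power of
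$\xi$. This holds for every Hurst exponent, rms height, angle of incidence and
polarization, at fixed nonzero loss, and for all the usual ways of imposing the
cutoff. On the limiting fractal, the largest intensity seen with resolution $r$
lies between $r^{-\beta}$ and a constant times $r^{\alpha-2}$, with
$\alpha,\beta>0$, and the high spatial moments of the field are infinite. No
perturbative, dipolar or quasistatic approximation is assumed.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{sec_int}

Wave scattering by fractals has been studied since Berry's work on
diffractals.\cite{berry} Self-affine metal surfaces are of particular interest in
optics. They model deposited films, and they concentrate light into the hot spots
that drive surface-enhanced Raman scattering (SERS). Every such model has a lower
scale cutoff $\xi$, so one needs to know which optical quantities depend on it.

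S\'anchez-Gil, Garc\'{\i}a-Ramos and M\'endez addressed this question numerically
for one-dimensional silver profiles, with four cutoffs between 51 and
6~nm.\cite{source,ol01} The mean far field changed little, apart from increased
absorption in $p$ polarization. The $p$-polarized surface intensity rose strongly
as the cutoff decreased, and enhancements of order $10^4$ were found. Calculations over
a finite range cannot decide whether this growth continues, and these did not cover
surfaces that are rough in both directions.

For such surfaces, hot spots have been computed in coupled-dipole
models.\cite{sha96} Related work includes the scaling theory of fractal
clusters,\cite{stock92} numerical evidence of multifractal fields in resonant
networks,\cite{luck} and the divergence of field moments in composites as the loss
vanishes.\cite{baskin} Rigorous results point mostly toward bounds.
Shape-independent limits on SERS apply at a positive distance from the
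metal.\cite{michon} Fields are bounded in composites with smooth
inclusions\cite{linir} and in media sufficiently close to laminates.\cite{dong}
Convergence of prefractal approximations has recently been analyzed for the scalar
equation in which only the refractive-index term jumps.\cite{bhg} That equation has
continuous solutions and does not describe polarization charges. We know of no
proof that a random self-affine surface with fixed loss produces unbounded fields.

Our aim is to prove this for two-dimensional surfaces, with a power law in the
cutoff. The amplifying structure is a cascade of ever thinner vertical holes. It is
a variant of the self-similar nanolens of Li, Stockman and Bergman,\cite{lens} and
rare configurations have likewise been used to explain the largest currents in
resistor networks.\cite{machta} The main difficulty is that the field depends on
the whole random surface, so it might be weak wherever a cascade occurs. We exclude
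this with a maximum principle and a counting argument in the spirit of Kesten's
pattern theorem.\cite{kesten}

Section~\ref{sec_eq} sets up the model. The far field is treated in
Sec.~\ref{sec_ff}, and the main result is stated and proved in Sec.~\ref{sec_nf}.
Section~\ref{sec_con} discusses its scope.

\section{SCATTERING MODEL}
\label{sec_eq}

Points are written $X=(x,z)$, with $x\in\mathbb{R}^2$. The surface $z=\zeta(x)$ is
continuous and periodic. Its period is the unit of length, so that $x$ ranges over
the torus $\mathbb{T}=\mathbb{R}^2/\mathbb{Z}^2$. The dielectric function
$\eps_\zeta$ equals $\eps_m$ for $z<\zeta(x)$ and $1$ elsewhere, with
\begin{equation}
 \operatorname{Re}\eps_m\le 0<\operatorname{Im}\eps_m .
 \label{metal}
\end{equation}
This includes the value $\eps_m=-15+i$ used for silver in
Ref.~\onlinecite{source}. A plane wave of wavenumber $k$, with any polarization and
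any nongrazing direction, is incident from above. The total field $E_\zeta$ is the
quasiperiodic weak solution of
\[
 \curl\curl E=k^2\eps_\zeta E
\]
whose scattered part is \emph{outgoing}. This means that it is a Rayleigh series of
outward propagating or decaying waves above and below the surface.

The profile is a centered, stationary Gaussian field whose power spectrum satisfies
\begin{equation}
 c_1(1+|q|)^{-2-2H}\le W(q)\le c_2(1+|q|)^{-2-2H},
 \qquad q\in2\pi\mathbb{Z}^2,
 \label{spec}
\end{equation}
with $0<H<1$. This is the periodic fractional Brownian surface, of fractal
dimension $3-H$, with anisotropy allowed. The mode $q=0$ only translates the
surface and does not affect the results.

A \emph{cutoff} is any family of continuous periodic profiles $\zeta_\xi$ such that
\begin{equation}
 \|\zeta_\xi-\zeta\|_\infty\le C\xi^\gamma\quad\text{for some }\gamma>0,
 \label{cut}
\end{equation}
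where $C$ may be random. Almost surely, $\zeta$ is H\"older continuous of every
order $\gamma<H$. Hence (\ref{cut}) holds for smoothing over a length $\xi$, and
for lattice sampling followed by spline interpolation, in the manner of
Ref.~\onlinecite{source}. It also holds for sharp spectral truncation, by the usual
bound on the maximum of a Gaussian series.

We write $D(x,t)$ for a disk, $B_t(X)=D(x,t)\times(z-t,z+t)$ for a cylinder, and
$\mathcal S_b=\mathbb{T}\times(-b,b)$ for a slab. Spatial averages over a set $A$
are denoted by $\langle\cdot\rangle_A$. The constants $C,c>0$ may change from line
to line.

We shall use three standard Gaussian facts.\cite{bogachev} Let
$\|h\|_*^2=\sum_q|\hat h(q)|^2/W(q)$ be the Cameron--Martin norm, which is
equivalent to the Sobolev norm of order $1+H$. First, the Cameron--Martin formula
and H\"older's inequality give, for deterministic $h$ and $0<\delta<1$,
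\begin{equation}
 \Prob(\zeta+h\in A)\le e^{\|h\|_*^2/2\delta}\,\Prob(\zeta\in A)^{1-\delta}.
 \label{CM}
\end{equation}
Second, if a continuous seminorm satisfies $Y(h)\le L\|h\|_*$, then
\begin{equation}
 \Prob\big(Y(\zeta)>\mathbb{E}Y(\zeta)+u\big)\le e^{-u^2/2L^2}.
 \label{borell}
\end{equation}
Third, by Dudley's bound, the oscillation (maximum minus minimum) of $\zeta$ over a
square of side $s$ has mean square at most $Cs^{2H}$.

The segment $[1,\eps_m]$ lies in an open half-plane bounded by a line through the
origin. For any measurable $a$ with values in this segment, $\dv(a\nabla\,\cdot)$
is therefore coercive after multiplication by a phase. Meyers' estimate, in its
form for systems,\cite{meyers} provides $p\in(2,3]$, depending only on $\eps_m$,
such that $\dv(a\nabla u)=\dv f$ in $B_t$ implies
\begin{equation}
 \langle|\nabla u|^p\rangle_{B_{3t/4}}^{1/p}\le
 C\langle|\nabla u|^2\rangle_{B_t}^{1/2}+C\langle|f|^p\rangle_{B_t}^{1/p}.
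 \label{meyers}
\end{equation}
Throughout, we put
\[
 \alpha=1-2/p\in(0,1/3].
\]

Solvability of doubly periodic problems is classical.\cite{dobson} We need a
version that is uniform over rough profiles, and include its proof.

\begin{lemma}\label{l_wp}
Let $\mathcal Z$ be a compact subset of $C(\mathbb T)$. There are constants $b,C$
and a neighborhood $\mathcal U$ of $\mathcal Z$, on which $|\zeta|<b-1$, with the
following property. For $\zeta\in\mathcal U$ and $P\in L^2$ supported in
$\mathcal S_b$, the equation
\begin{equation}
 \curl\curl F-k^2\eps_\zeta F=k^2P
 \label{src}
\end{equation}
has a unique outgoing solution. In $\mathcal S_{b+1}$ it can be written
$F=\nabla\Phi+w$, with
\begin{equation}
 \dv(\eps_\zeta\nabla\Phi)=-\dv(\eps_\zeta w+P),\qquad
 \|\nabla\Phi\|_2+\|w\|_6\le C\|P\|_2 .
 \label{hodge}
\end{equation}
\end{lemma}

\begin{proof}
Fix $b$ with $|\zeta|<b-2$ on $\mathcal Z$. Let $\eps_0$ correspond to the flat
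surface $z=0$. We treat all the coefficients $\eps=t\eps_\zeta+(1-t)\eps_0$,
$0\le t\le1$, together. If $P=0$, energy balance forces $F=0$ wherever
$\operatorname{Im}\eps>0$. Then $\eps F=F$ everywhere, so $F$ is analytic and hence
zero. This proves uniqueness.

Let $\eta(z)$ be smooth, equal to 1 on $\mathcal S_{b+1}$ and supported in
$\mathcal S_{b+2}$. Extend $\eta F$ periodically in $z$ and take its Helmholtz
decomposition $\eta F=\nabla\Phi+w$, with $\dv w=0$. Caccioppoli's inequality for
$\curl F$ gives
\[
 \|\nabla\Phi\|_2+\|w\|_{H^1}\le C\|F\|_{L^2(\mathcal S_{b+3})}+C\|P\|_2 .
\]
It thus suffices to prove $\|F\|_{L^2(\mathcal S_{b+3})}\le C\|P\|_2$ for profiles
near $\mathcal Z$.

If this fails, there are solutions $F_n$ of unit norm with $P_n\to0$ and, along a
subsequence, $t_n\to t$ and $\zeta_n\to\zeta\in\mathcal Z$. By the Rayleigh
expansions, a further subsequence converges locally uniformly in $|z|>b$. Its weak
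limit is an outgoing solution without source, and so vanishes. Rellich's
compactness theorem gives $w_n\to0$ in $L^2$. Moreover,
\[
 \dv(\eps_n\eta F_n+P_n)=\eps_n\nabla\eta\cdot F_n\to0\quad\text{in }L^2 .
\]
Testing with $\bar\Phi_n$ and using coercivity yields $\nabla\Phi_n\to0$. Hence
$F_n\to0$ in $L^2(\mathcal S_{b+3})$, a contradiction.

For $t=0$, a solution is constructed mode by mode in $x$. The uniform bound extends
existence to $t=1$ by finitely many Neumann series.
\end{proof}

\section{FAR FIELD}
\label{sec_ff}

We first compare two surfaces. No assumption on their slopes is needed.

\begin{theorem}\label{t_ff}
For $\zeta,\zeta'\in\mathcal U$,
\begin{equation}
 \|E_\zeta\|_{L^p(\mathcal S_b)}\le C,\qquad
 \int_{\mathcal S_{b+1}}|E_{\zeta'}-E_\zeta|^2
 \le C\|\zeta'-\zeta\|_{L^1}^{\alpha}.
 \label{stab}
\end{equation}
For any cutoff (\ref{cut}), the diffracted amplitudes, the reflectance and the
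absorption therefore converge as $\xi\to0$, with error $O(\xi^{\gamma\alpha/2})$.
\end{theorem}

\begin{proof}
Let $E_0$ be the Fresnel field of the flat surface. The difference $E_\zeta-E_0$
solves (\ref{src}) with the bounded source $(\eps_\zeta-\eps_0)E_0$. Equations
(\ref{hodge}) and (\ref{meyers}) give the $L^p$ bound.

Next, $E_{\zeta'}-E_\zeta$ solves (\ref{src}) for the profile $\zeta'$, with
\begin{equation}
 P=(\eps_{\zeta'}-\eps_\zeta)E_\zeta .
 \label{P}
\end{equation}
This source vanishes outside a set of volume $\|\zeta'-\zeta\|_{L^1}$. H\"older's
inequality and Lemma~\ref{l_wp} give the second bound.

The finitely many propagating amplitudes are bounded linear functionals of the
scattered field in $b<z<b+1$, and they determine the reflectance and the
absorption. The last claim follows on taking $\mathcal Z=\{\zeta\}$.
\end{proof}

\section{NEAR FIELD}
\label{sec_nf}

We measure hot spots by the largest intensity seen with resolution $r$,
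\[
 I_\zeta(r)=\sup_X\,\langle|E_\zeta|^2\rangle_{B_r(X)} .
\]
The field is uniformly bounded for $|z|\ge b-1/2$, so only $X\in\mathcal S_b$
matters.

\begin{theorem}\label{t_nf}
Assume (\ref{metal}) and (\ref{spec}). There is $\beta>0$, depending only on
$\eps_m$, $H$, $c_1$ and $c_2$, such that for each incident wave the following
hold with probability one.

(a) For all sufficiently small $r$,
\begin{equation}
 r^{-\beta}\le I_\zeta(r)\le Cr^{\alpha-2}.
 \label{main}
\end{equation}

(b) For any cutoff (\ref{cut}), the same bounds hold for $I_{\zeta_\xi}(r)$
whenever $r$ is sufficiently small and $r\ge\xi^{\gamma\alpha/3}$. In particular,
for all sufficiently small $\xi$,
\begin{equation}
 \operatorname*{ess\,sup}|E_{\zeta_\xi}|^2\ge\xi^{-\beta\gamma\alpha/3}.
 \label{maincut}
\end{equation}

(c) As $\xi\to0$, the moment $\int_{\mathcal S_b}|E_{\zeta_\xi}|^q$ stays bounded
for $2\le q\le p$. For $q>6/\beta$ it grows at least as a negative power of $\xi$,
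and it is infinite for the limiting surface.
\end{theorem}

If $\zeta_\xi$ is smooth and $|\eps_m|\ge1$, the supremum in (\ref{maincut}) may be
taken over the vacuum alone. Indeed, in the metal each Cartesian component satisfies
\begin{equation}
 \Delta|E_l|^2=2|\nabla E_l|^2-2k^2\operatorname{Re}\eps_m\,|E_l|^2\ge0 .
 \label{sub}
\end{equation}
The largest intensity in the metal is thus reached at the interface. On crossing
into the vacuum, the tangential field is unchanged and the normal field is
multiplied by $\eps_m$.

The proof of the lower bound runs as follows. Suppose that a surface has no hot
spot. Then it has many sites at which the lateral field is of order one. At any of
them, a modification of small probabilistic cost creates a hot spot, and creates
none far away. Each modified surface can arise from only a few sites. Comparing the
two counts shows that surfaces without hot spots are improbable.

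\subsection{Vertical walls and the upper bound}

At small scales a self-affine surface consists of almost vertical walls. The
departure from this geometry in $B_t(X)$ is measured by
\[
 \Gamma_\zeta(X,t)=t^{-2}\,\big|\{x'\in D(x,t):|\zeta(x')-z|\le t\}\big| .
\]
With the center $X$ understood, put
\[
 [f]_t=t^{-1-\alpha}\int_{B_t(X)}|f|^2 .
\]
The next lemma uses the standard iteration in which the coefficient is frozen in
some of the variables (compare Ref.~\onlinecite{dong}).

\begin{lemma}\label{l_dec}
There is $\eta_0>0$, depending only on $\eps_m$, with the following property.
Suppose that $\Gamma_\zeta(X,t)\le\eta_0$ for $r\le t\le R$, and that
$\dv(\eps_\zeta\nabla u)=\dv f$ in $B_R(X)$. Then
\begin{equation}
 [\nabla u]_r\le C[\nabla u]_R+C\sup_{r\le t\le R}[f]_t .
 \label{dec}
\end{equation}
\end{lemma}

\begin{proof}
Rescale $B_t(X)$ to $B_1$. Let $a(x)$ be $\eps_\zeta$ on the horizontal plane
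through $X$. If $\dv(a\nabla u_0)=0$ in $B_{3/4}$, then $\partial_zu_0$ satisfies
the same equation. Caccioppoli's inequality and (\ref{meyers}) bound $\nabla u_0$
and $\partial_z\nabla u_0$ in $L^p(B_{1/2})$. They therefore bound $\nabla u_0$ in
$L^p$ on every horizontal section. By H\"older's inequality, for $\theta\le1/2$,
\[
 \int_{B_\theta}|\nabla u_0|^2\le C\theta^{1+2\alpha}\int_{B_{3/4}}|\nabla u_0|^2 .
\]

Write $u=u_1+u_2$, where $u_2$ solves the equation with source $f$ and vanishes on
$\partial B_1$. Choose $u_0=u_1$ on $\partial B_{3/4}$. The coefficients $a$ and
$\eps_\zeta$ differ on a set of volume at most $2\eta_0$. The energy estimate and
(\ref{meyers}) then give
\[
 \int_{B_{3/4}}|\nabla(u_1-u_0)|^2\le C\eta_0^\alpha\int_{B_1}|\nabla u_1|^2 .
\]
Consequently,
\[
 \int_{B_\theta}|\nabla u|^2\le
 C(\theta^{1+2\alpha}+\eta_0^\alpha)\int_{B_1}|\nabla u|^2+C\int_{B_1}|f|^2 .
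\]
Choose $\theta$, and then $\eta_0$, so that the first coefficient is at most
$\theta^{1+\alpha}/2$. This gives
$[\nabla u]_{\theta t}\le\frac12[\nabla u]_t+C[f]_t$, and iteration proves
(\ref{dec}).
\end{proof}

\begin{lemma}\label{l_occ}
Let $h$ be a deterministic function, $D$ a disk of radius $t\le1/4$,
$z\in\mathbb R$, $\ell>0$ and $0<\eta<1$. For every integer $m\ge1$,
\begin{equation}
 \Prob\Big(\big|\{x\in D:|\zeta+h-z|\le\ell\}\big|\ge\eta t^2\Big)
 \le C_m\Big(\frac{\ell}{\eta^{1+H/2}\,t^H}\Big)^m .
 \label{occ}
\end{equation}
Moreover, $\sup_X\Gamma_\zeta(X,t)\to0$ almost surely as $t\to0$.
\end{lemma}

\begin{proof}
We use local nondeterminism.\cite{pitt} Let $x_1,\dots,x_m$ be at mutual distances
at least $d$, and let $a_i$ be real. A sum $h_a$ of disjoint smooth bumps of radius
$d/2$, with $h_a(x_i)=a_i$, has $\|h_a\|_*^2\le Cd^{-2H}\sum a_i^2$. Also,
\[
 \sum a_i^2=\sum a_ih_a(x_i)\le\|h_a\|_*
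 \Big(\operatorname{Var}\sum a_i\zeta(x_i)\Big)^{1/2}.
\]
Thus the covariance matrix of the $\zeta(x_i)$ is at least $cd^{2H}$ times the
identity. The probability that all the $x_i$ belong to the set in (\ref{occ}) is
then at most $(C\ell/d^H)^m$.

Take $d=t(\eta/2\pi m)^{1/2}$. If that set has area at least $\eta t^2$, its
$d$-separated $m$-tuples have measure at least $(\eta t^2/2)^m$. Markov's
inequality gives (\ref{occ}).

For the last claim, take $h=0$ and $\ell=t=2^{2-l}$, with centers on the lattice
$2^{-l}\mathbb Z^3$. A fixed slab contains $O(8^l)$ of these. Every cylinder of
radius between $2^{-l-1}$ and $2^{-l}$ lies in one of the corresponding cylinders.
Choose $m(1-H)>4$ and apply the Borel--Cantelli lemma.
\end{proof}

By Egorov's theorem and the inner regularity of the law of $\zeta$, there are
compact sets $\mathcal Z\subset C(\mathbb T)$, of probability arbitrarily close to
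one, and radii $r_0\le1/4$, such that
\begin{equation}
 \Gamma_\zeta(X,t)\le\eta_0/2\quad
 \text{for all }\zeta\in\mathcal Z,\text{ all }X,\text{ and }t\le r_0 .
 \label{Z}
\end{equation}
It suffices to prove Theorem~\ref{t_nf} almost surely on one such set, which we now
fix. Constants may depend on $\mathcal Z$ and on the incident wave, but the
exponents will not.

Apply Lemma~\ref{l_dec} to (\ref{hodge}), noting that $[w]_t\le C\|w\|_6^2$. For
any profile in $\mathcal U$ and any $X\in\mathcal S_b$ with
$\Gamma(X,t)\le\eta_0$ for $r\le t\le r_0$, the solution of (\ref{src}) obeys
\begin{equation}
 [F]_r\le C\|P\|_2^2+C\sup_{r\le t\le r_0}[P]_t .
 \label{decM}
\end{equation}
For $F=E_\zeta-E_0$ the source is bounded, so $[F]_r\le C$. This is the upper bound
in (\ref{main}).

\subsection{A cascade of holes}

We next solve an auxiliary static problem in the plane. For a bounded set $V$, let
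$\eps_V=1$ on $V$ and $\eps_V=\eps_m$ elsewhere. Given $v\in\mathbb C^2$, let
$e_V=v+\nabla\phi$ be the solution of
\[
 \dv(\eps_Ve_V)=0,\qquad \nabla\phi\in L^2(\mathbb R^2).
\]
Coercivity gives existence, uniqueness and $\|\nabla\phi\|_2^2\le C|v|^2|V|$.
Below, $\nu$ denotes one of the two unit vectors $(1,0)$ and $(0,1)$.

\begin{lemma}\label{l_casc}
There are an integer $K\ge32$ and numbers $0<\tau\le1/8$ and $1<g\le K$, depending
only on $\eps_m$, with the following property. Let $\sigma_i=\sigma K^{-i}$ for
$0\le i<J$, and let measurable sets $V_i^\nu$ satisfy
\begin{equation}
 D(2\sigma_i\nu,\sigma_i\sqrt{1-2\tau})\subset V_i^\nu\subset
 \overline{D}(2\sigma_i\nu,\sigma_i\sqrt{1+2\tau}) .
 \label{sand}
\end{equation}
For every $v$ one can choose directions $\nu_i$ so that $V=\bigcup_iV_i^{\nu_i}$
satisfies
\[
 \langle|e_V|^2\rangle_{D(0,\sigma K^{-J})}\ge g^{2J}|v|^2 .
\]
\end{lemma}

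\begin{proof}
Put $\chi=(1-\eps_m)/(1+\eps_m)\ne0$. We add the holes one at a time, largest
first. At step $i$, rescale so that $\sigma_i=1$. Let $u$ be the field of the
previous holes, whose union is $V_-$. Its components are harmonic in $D(0,K/2)$.
Set $v_i=u(0)$ and $M_i=\sup_{D(0,K/4)}|u|$. Assume inductively that
\[
 M_i\le(2+|\chi|)|v_i| ,
\]
which is true for $i=0$.

A circular hole $D_\nu=D(2\nu,1)$ in the uniform field $v_i$ produces a disturbance
$w_\nu$. It equals $-\chi v_i$ inside the hole, and outside it is
\[
 w_\nu(x)=\chi\,\frac{2(v_i\cdot\hat n)\hat n-v_i}{|x-2\nu|^2},
 \qquad \hat n=\frac{x-2\nu}{|x-2\nu|}.
\]
At the origin, the two choices of $\nu$ give opposite vectors of length
$|\chi||v_i|/4$. By the parallelogram law, one choice satisfies
\begin{equation}
 |v_i+w_\nu(0)|^2\ge(1+|\chi|^2/16)|v_i|^2 .
 \label{gain}
\end{equation}

Make this choice. Let $u'$ and $\eps'$ be the field and the coefficient after
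adding $V_i^\nu$. The remainder $y=u'-u-w_\nu$ is a square-integrable gradient, and
\[
 \dv(\eps'y)=(\eps_m-1)\dv\big[1_{V_i^\nu}(u+w_\nu)
 -1_{D_\nu}(v_i+w_\nu)+1_{V_-}w_\nu\big].
\]
On $D(0,4)$ we have $|u-v_i|\le CM_i/K$. The sets $V_i^\nu$ and $D_\nu$ differ in
area $O(\tau)$, and $\|w_\nu\|_{L^2(V_-)}\le C|v_i|/K$. Therefore
\[
 \|y\|_2\le C(K^{-1}+\sqrt\tau)M_i .
\]
Since $y$ is harmonic in $D(0,1/2)$, the same bound holds for
$\sup_{D(0,1/4)}|y|$.

Take $K$ large and $\tau$ small, and put $g^2=1+|\chi|^2/32$. Then (\ref{gain})
gives $|v_{i+1}|\ge g|v_i|$, and $|w_\nu|\le|\chi||v_i|$ gives
$M_{i+1}\le(2+|\chi|)|v_i|$. This closes the induction. Finally, $|e_V|^2$ is
subharmonic in $D(0,\sigma K^{-J})$, so its average there is at least its value at
the origin.
\end{proof}

\subsection{Many sites with a lateral field}

Divide $\mathbb T$ into nested grids. The squares of generation $j$ have side
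$s_j=K^{-j}$. For such a square $Q$, let $Q^*$ be the concentric square of side
$11s_j$, and set
\[
 \Lambda(Q)=s_j^{-H}\osc_{Q^*}\zeta .
\]
Two squares are \emph{adjacent} if their closures meet and their generations differ
by at most one. The resulting graph has bounded degree.

Let $N$ be a large integer, let $0<\kappa_0\le\kappa$ be small constants, and put
$n=\lfloor\kappa_0N\rfloor$. A square $Q$ of generation between $N$ and $2N$ is
\emph{good} if
\begin{equation}
 \sum_{i=0}^n\Lambda(Q_i)^2\le\kappa N
 \label{good}
\end{equation}
for every chain $Q=Q_0\supset Q_1\supset\dots\supset Q_n$ of consecutive
generations.

\begin{lemma}\label{l_good}
Given $\kappa$, take $\kappa_0$ sufficiently small. Almost surely, for all large
$N$, every path of adjacent squares from generation $N$ to generation $2N$, staying
within these generations, contains a good square.
\end{lemma}

\begin{proof}
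Let $\mathcal A$ be a finite set of distinct squares, with at most $m$ in each
generation. Define the seminorm $Y$ by
\[
 Y(h)^2=\sum_{Q\in\mathcal A}s_Q^{-2H}(\osc_{Q^*}h)^2 ,
\]
where $s_Q$ is the side of $Q$. We claim that
\begin{equation}
 Y(h)^2\le Cm^H\|h\|_*^2 .
 \label{lip}
\end{equation}

Split $h$ into parts $h_l$ with frequencies of order $2^l$. The numbers
$a_l=2^{l(1+H)}\|h_l\|_2$ satisfy $\sum a_l^2\le C\|h\|_*^2$. For the squares of
$\mathcal A$ in generation $j$, the Plancherel--P\'olya and Bernstein
inequalities\cite{triebel} give
\[
 \Big(\sum_Q(\osc_{Q^*}h_l)^2\Big)^{1/2}\le
 C\,2^l\|h_l\|_2\min(1,\sqrt m\,2^ls_j).
\]
Here the first alternative comes from summing the local maxima of $|h_l|^2$, or of
$s_j^2|\nabla h_l|^2$ when $2^ls_j<1$. The second comes from
$\|\nabla h_l\|_\infty\le C4^l\|h_l\|_2$. After division by $s_j^H$, the right side
is $Ca_lu^{-H}\min(1,\sqrt m\,u)$, where $u=2^ls_j$. The sums of this kernel over
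$l$ and over $j$ are $O(m^{H/2})$. Schur's test proves (\ref{lip}).

Now suppose that a path contains no good square. Its graph distance from its
starting square reaches at least $N$. If $(2n+1)m\le N$, we can select squares on it
at distances $0,2n+1,\dots,(m-1)(2n+1)$ from the start. Each begins a chain that
violates (\ref{good}), and these $m$ chains have no square in common. Their union
$\mathcal A$ satisfies $Y(\zeta)^2>m\kappa N$.

For a fixed such $\mathcal A$ we have $\mathbb EY^2\le Cm(n+1)$. If
$\kappa_0/\kappa$ is small, (\ref{borell}) and (\ref{lip}) bound the probability of
the preceding event by
\[
 \exp(-c\kappa m^{1-H}N).
\]
There are $K^{2N}$ starting squares. Each chain is determined by its last square,
which lies within graph distance $(2n+1)m$ of the start. If
$\kappa_0\le1/(3m^2)$, there are thus at most $e^{CN}$ choices of $\mathcal A$, with
$C$ independent of $m$. Choose $m$ so that $c\kappa m^{1-H}>C+1$, then choose
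$\kappa_0$, and apply the Borel--Cantelli lemma.
\end{proof}

We take $\kappa\le H/10$; its value will be fixed in Sec.~\ref{sec_count}. We
decrease $\kappa_0$ if necessary so that
\begin{equation}
 3n\le\alpha(1-H)N .
 \label{small}
\end{equation}
Define
\[
 n_2=\lfloor\alpha n/6\rfloor,\qquad n_1=n-n_2,\qquad T^2=g^{n_2},\qquad
 \Lambda_*=\sqrt{\kappa N}.
\]
Call a profile \emph{cold} if $\zeta\in\mathcal Z$ and $I_\zeta(s_{3N})\le T^2$. For
a cold profile, a covering argument bounds the mean intensity by $CT^2$ over every
vertical cylinder whose radius and height are at least $s_{3N}$. From now on $N$ is
large, and the constants do not depend on it.

Let $E_\parallel=(E_1,E_2)$ be the lateral field. There is $c_0>0$ such that
\begin{equation}
 \max_{z=-b}|E_{\zeta,\parallel}|\ge c_0\quad\text{for all }\zeta\in\mathcal Z .
 \label{c0}
\end{equation}
To see this, suppose that the maximum vanishes. By (\ref{sub}), $E_\parallel=0$
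below this plane. Then $\dv E=0$ and decay at depth give $E_3=0$ there too. By
analyticity, $E$ vanishes throughout the metal. As in Lemma~\ref{l_wp}, it then
vanishes everywhere, which is impossible with an incident wave. The maximum is
continuous in $\zeta$ by (\ref{stab}) and interior estimates, so compactness gives
(\ref{c0}).

To each square $Q$ of generation $j$ attach the closed \emph{cell}
\[
 \mathcal C(Q)=\{(x,z):x\in\overline Q,\ \
 4\Lambda_*s_j^H\le\zeta(x)-z\le4\Lambda_*s_{j-1}^H\}.
\]
If $Q$ is good and $(x,z)\in\mathcal C(Q)$, then
\begin{equation}
 \zeta(x')-z\ge3\Lambda_*s_j^H\quad\text{for all }x'\in Q^* .
 \label{pure}
\end{equation}
In particular, $B_{5s_j}(x,z)$ lies in the metal. For a cold profile, interior
estimates for the Helmholtz equation yield
\begin{equation}
 |E_\zeta|\le CT,\qquad|\nabla E_\zeta|\le CT/s_j
 \quad\text{in }B_{3s_j}(x,z).
 \label{inner}
\end{equation}
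Call a good square \emph{active} if $|E_{\zeta,\parallel}|\ge c_0/2$ somewhere in
its cell.

\begin{lemma}\label{l_act}
A cold profile that satisfies the conclusion of Lemma~\ref{l_good} has at least
$K^{HN/3}$ active squares.
\end{lemma}

\begin{proof}
Remove the cells of the good squares from the metal. Let $\mathcal D$ be the
component of the remainder that contains the half-space $z\le-b$. Intersecting cells
belong to adjacent squares. A curve crossing all the layers of cells would
therefore give a path as in Lemma~\ref{l_good}, and must meet a good cell. Hence
$\partial\mathcal D$ is contained in the good cells.

The good cells have diameter at most $\varrho=K^{-HN/2}$. Choose a point $X_Q$ in
each active cell. Let $G$ be the Green function of $-\Delta$ in
$\mathbb T\times(-\infty,b)$ that vanishes at $z=b$ and is bounded at depth. Then
$G(\cdot,X_Q)\ge c/\varrho$ on $\mathcal C(Q)$, and $G(\cdot,X_Q)\le C$ on $z=-b$.
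By (\ref{inner}), the inequality
\[
 |E_{\zeta,\parallel}|^2\le\frac{c_0^2}4
 +CT^2\varrho\sum_{Q\ \text{active}}G(\cdot,X_Q)
\]
holds on $\partial\mathcal D$. The left side is subharmonic in $\mathcal D$ and
decays at depth, so the inequality holds throughout $\mathcal D$. Comparison with
(\ref{c0}) gives at least $c/(T^2\varrho)$ active squares. Finally,
$T^2\le K^n\le K^{HN/10}$.
\end{proof}

\subsection{Creating a hot spot}

For a square $Q$ of generation $j\in[N,2N]$, put
\[
 t_i=s_{j+i},\qquad s=t_0,\qquad\sigma=t_{n_1},\qquad\rho=t_n .
\]
We shall lower the surface gradually between the scales $s$ and $\sigma$, and then
open $n_2$ holes between $\sigma$ and $\rho$. Condition (\ref{small}) implies
\begin{equation}
 s<\sigma^H,\qquad s^2\le s^2\sigma^{-H\alpha}\le\sigma^2s^{-\alpha}.
 \label{scales}
\end{equation}

Fix a smooth, radially nonincreasing function $\omega$, equal to 1 for $|y|\le4$
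and to 0 for $|y|\ge5$. Fix also a smooth function $f$ such that $f(y)=|y|^2-1$ for
$|y|^2\le3/2$, $f\ge1/2$ elsewhere, and $f=1$ for $|y|\ge3/2$. Define a finite,
deterministic family $\mathcal H_Q$ of deformations by the following parameters:
\begin{itemize}
\item the center $x_0$ of a subsquare of $Q$ of generation $j+n$;
\item positive integers $\lambda_0,\dots,\lambda_n$ with
$\sum\lambda_i^2\le6\kappa N$;
\item an integer multiple $\tilde d$ of $\rho^H$ in $[0,5K^H\Lambda_*s^H]$;
\item directions $\nu_i$ for $n_1\le i<n$.
\end{itemize}
Take $x_0$ as the origin. Put $\omega_i(x)=\omega(x/t_i)$, and let
$\psi_i=\omega_i-\omega_{i+1}$ for $i<n$ and $\psi_n=\omega_n$. These functions are
nonnegative and sum to $\omega_0$. Let $f_i(x)=f(x/t_i-2\nu_i)$ for $n_1\le i<n$,
and $f_i=1$ for the other indices. The deformation is
\begin{equation}
 h=-\tilde d\,\omega_0+\tau^{-1}\sum_{i=0}^n\lambda_it_i^H\psi_if_i .
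 \label{h}
\end{equation}
It is supported in $|x|\le5s$, and $\|h\|_\infty\le C\sqrt N\,s^H\to0$. Thus
$\zeta+h\in\mathcal U$ for all $\zeta\in\mathcal Z$ when $N$ is large.

There is a constant $C_*$, depending only on $\eps_m,H,c_1,c_2$, such that
\begin{equation}
 \#\mathcal H_Q\le e^{C_*\kappa N},\qquad\|h\|_*^2\le C_*\kappa N .
 \label{cost}
\end{equation}
For the first bound, the four kinds of parameters have at most $K^{2n}$,
$e^{6\kappa N}$, $C\sqrt N K^{Hn}$ and $2^n$ values. The second of these counts uses
$\sum_{\lambda\ge1}e^{-\lambda^2}<1$.

For the second bound, the first term of (\ref{h}) has squared norm at most
$C\tilde d^2s^{-2H}\le C\kappa N$. The $i$th summand has Fourier coefficients
bounded by $C\lambda_it_i^{2+H}(1+t_i|q|)^{-4}$. The shell $|q|\sim2^l$ therefore
contributes to the squared norm of the sum at most
\[
 C\Big(\sum_i\lambda_i\,\frac{(2^lt_i)^{2+H}}{(1+2^lt_i)^4}\Big)^2 .
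\]
By Schur's test, the sum over $l$ is at most $C\sum\lambda_i^2$.

Call $\zeta$ \emph{regular} at stage $N$ if it satisfies the conclusion of
Lemma~\ref{l_good} and, for all $Q$, $h\in\mathcal H_Q$ and $|z_0|\le b$,
\begin{equation}
 \big|\{x\in D(x_0,4\sigma):|\zeta+h-z_0|\le s\}\big|\le\sigma^3/s .
 \label{tame}
\end{equation}
Almost surely, $\zeta$ is regular for all large $N$. Indeed, round $z_0$ to a
multiple of $s$ and apply (\ref{occ}) with $t=4\sigma$, $\ell=2s$ and
$\eta=\sigma/(16s)$. By (\ref{small}), each failure has probability at most
$C_ms^{m(1-H)/2}$. There are at most $e^{CN}$ cases, and $m$ is arbitrary.

Let $R_Q=20sK^{3n/\alpha}$. Define $A_Q$ as the set of profiles in $\mathcal U$ for
which
\[
 \langle|E|^2\rangle_{B_\rho(X)}>T^3
\]
holds for some $X\in\mathcal S_b$ with $x\in Q$, and for no $X\in\mathcal S_b$ with
$\operatorname{dist}(x,Q)\ge R_Q$.

\begin{lemma}\label{l_ins}
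For all large $N$, if $\zeta$ is cold and regular and $Q$ is active, then
$\zeta+h\in A_Q$ for some $h\in\mathcal H_Q$.
\end{lemma}

\begin{proof}
\emph{Step 1: the new geometry.} Write $E=E_\zeta$. Choose $(x,z_0)\in\mathcal C(Q)$
with $|E_\parallel|\ge c_0/2$. Take a chain $Q_0\supset\dots\supset Q_n$ whose
closures contain $x$, and let $x_0$ be the center of $Q_n$. Put $X_0=(x_0,z_0)$ and
$v=E_\parallel(X_0)$. By (\ref{inner}),
\[
 c_0/4\le c_0/2-CTK^{-n}\le|v|\le CT .
\]

Let $\lambda_i=\lfloor\Lambda(Q_i)\rfloor+1$, and obtain $\tilde d$ by rounding
$d=\zeta(x_0)-z_0$ down to a multiple of $\rho^H$. These parameters are admissible
by (\ref{good}). With $x_0=0$ and $\zeta'=\zeta+h$, we have
\begin{equation}
 \zeta'-z_0=(1-\omega_0)(\zeta-z_0)
 +\tau^{-1}\sum_{i=0}^n\lambda_it_i^H\psi_i\,(f_i+\theta_i),
 \label{newgeo}
\end{equation}
where
\[
 \theta_i=\frac{\tau}{\lambda_it_i^H}\,\big(\zeta-\zeta(0)+d-\tilde d\big).
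\]
On the support of $\psi_i$, $|\theta_i|\le2\tau$.

Where $f_i\ne1$, we have $\psi_i=1$ and all the other terms of (\ref{newgeo})
vanish. Together with (\ref{pure}), this has two consequences.

First, the vacuum section $V=\{|x|\le5s:\zeta'(x)\le z_0\}$ consists of $n_2$ holes
satisfying (\ref{sand}), all inside $D(0,4\sigma)$. Each hole depends only on its
own direction $\nu_i$. We choose the directions by Lemma~\ref{l_casc}, so that
\begin{equation}
 \langle|e_V|^2\rangle_{D(0,\rho)}\ge g^{2n_2}|v|^2\ge c_0^2T^4/16 .
 \label{planar}
\end{equation}

Second,
\begin{equation}
 \zeta'(x)-z_0\ge\sigma^H\quad\text{for }4\sigma\le|x|\le5s .
 \label{terrace}
\end{equation}

\emph{Step 2: the size of the disturbance.} The difference $F=E_{\zeta'}-E$ solves
(\ref{src}) for $\zeta'$, with the source (\ref{P}). Decompose it as
$F=\nabla\Phi+w$. The source lies in the column $|x|\le5s$. By (\ref{pure}) and
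(\ref{terrace}), its part with $|z-z_0|<\sigma^H$ lies in the thinner column
$|x|\le4\sigma$. Since $\zeta$ is cold,
\begin{align}
 \|P\|_2^2&\le CT^2s^2,\nonumber\\
 \int_{B_t(X)}|P|^2&\le CT^2s^2t
   &&\text{for all }X\text{ and }t\ge s,\label{Pb}\\
 \int_{B_t(X_0)}|P|^2&\le CT^2\sigma^2t
   &&\text{for }s\le t\le\sigma^H .\nonumber
\end{align}

By (\ref{Z}), $\Gamma_{\zeta'}(X,t)\le\eta_0/2+25\pi s^2/t^2$ for $t\le r_0$. We can
therefore apply (\ref{decM}) at any center, with $r$ a fixed multiple of $s$. Put
$\Xi=T^2\sigma^2s^{-\alpha}$. At the center $X_0$, Eqs.~(\ref{Pb}), (\ref{scales})
and (\ref{hodge}) give
\begin{equation}
 [F]_s\le CT^2(s^2+\sigma^2s^{-\alpha}+s^2\sigma^{-H\alpha})\le C\Xi,
 \qquad\|w\|_6^2\le C\Xi .
 \label{top}
\end{equation}

If instead $\operatorname{dist}(x,Q)\ge R_Q$, then $B_t(X)$ meets the source only
for $t\ge R_Q/2$. Thus $[F]_s\le CT^2s^2R_Q^{-\alpha}$ at such a center, and
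\[
 \langle|F|^2\rangle_{B_\rho(X)}\le CT^2(s/\rho)^3(s/R_Q)^\alpha\le CT^2 .
\]
The mean of $|E_{\zeta'}|^2$ there is at most $CT^2<T^3$. This is one of the two
requirements for $A_Q$.

\emph{Step 3: comparison with the cascade.} We now work in $B_s(X_0)$, where
$\eps_\zeta=\eps_m$. Regard $\eps_V$ and the potential $\phi$ of
$e_V=v+\nabla\phi$ as functions of $X$ that do not depend on $z$. The vector field
\[
 (\eps_V-\eps_m)E(X_0)+\eps_V\nabla\phi
\]
has zero divergence: its lateral part is $\eps_Ve_V-\eps_mv$, and its vertical part
is independent of $z$. Combining this with (\ref{hodge}), we find that
$u=\Phi-\phi$ satisfies
\[
 \dv(\eps_{\zeta'}\nabla u)=-\dv(\eps_{\zeta'}w+P_1+P_2),
\]
where
\[
 P_1=(\eps_{\zeta'}-\eps_m)\big(E-E(X_0)\big),\qquad
 P_2=(\eps_{\zeta'}-\eps_V)\big(E(X_0)+\nabla\phi\big).
\]

Let $\sigma\le t\le s$. The term $P_1$ is supported in $|x|\le4\sigma$. By
(\ref{inner}),
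\[
 [P_1]_t\le Ct^{-\alpha}\sigma^2T^2(t/s)^2\le C\Xi .
\]
The term $P_2$ is supported above the set in (\ref{tame}), whose area is at most
$\sigma^3/s$. The energy bound $\|\nabla\phi\|_{L^2(\mathbb R^2)}^2\le CT^2\sigma^2$
and (\ref{meyers}) give $\langle|e_V|^p\rangle_{D(0,4\sigma)}\le CT^p$. H\"older's
inequality then yields
\[
 [P_2]_t\le Ct^{-\alpha}T^2\sigma^2(\sigma/s)^\alpha\le C\Xi .
\]
By (\ref{top}) and the same energy bound, $[w]_t\le C\Xi$ and
$[\nabla u]_s\le C\Xi$. Finally, (\ref{terrace}) and (\ref{tame}) give
$\Gamma_{\zeta'}(X_0,t)\le\sigma/s\le\eta_0$.

Lemma~\ref{l_dec} now applies between $\sigma$ and $s$, and gives
$[\nabla u]_\sigma\le C\Xi$. We have
\[
 E_{\zeta'}-E(X_0)-\nabla\phi=\nabla u+w+\big(E-E(X_0)\big),
\]
and the last term is $O(T\sigma/s)$ in $B_\sigma(X_0)$. Therefore
\[
 \big\langle|E_{\zeta',\parallel}-e_V|^2\big\rangle_{B_\rho(X_0)}
 \le CT^2(\sigma/\rho)^3(\sigma/s)^\alpha\le CK^{4n_2-\alpha n_1}.
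\]
The right side tends to zero, since $n_2\le\alpha n/6$ and $n_1\ge17n/18$. By
(\ref{planar}), the mean of $|E_{\zeta'}|^2$ over $B_\rho(X_0)$ is at least
$cT^4>T^3$. Hence $\zeta'\in A_Q$.
\end{proof}

\subsection{Completion of the proof}
\label{sec_count}

Let $\mathcal N$ be the event that $\zeta$ is cold and regular at stage $N$.
Lemmas~\ref{l_act} and~\ref{l_ins} give
\begin{equation}
 K^{HN/3}\,\Prob(\mathcal N)\le\sum_Q\sum_{h\in\mathcal H_Q}\Prob(\zeta+h\in A_Q).
 \label{count}
\end{equation}
The outer sum runs over the at most $2K^{4N}$ squares of generations $N$ to $2N$.

If a profile belongs to both $A_Q$ and $A_{Q'}$, with $Q$ and $Q'$ of the same
generation, then $\operatorname{dist}(Q,Q')<R_Q$. It thus belongs to at most
$CK^{6n/\alpha}$ of these sets in each generation, and
\[
 \sum_Q\Prob(\zeta\in A_Q)\le CNK^{6n/\alpha}.
\]
Apply (\ref{CM}) with $\delta=H/48$, the bounds (\ref{cost}), and H\"older's
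inequality in the sum over $Q$. The right side of (\ref{count}) is then at most
\[
 e^{2C_*\kappa N/\delta}\,(2K^{4N})^\delta\,CNK^{6\kappa N/\alpha}.
\]
We now fix $\kappa\le H/10$ so small that
$e^{2C_*\kappa/\delta}K^{6\kappa/\alpha}\le K^{H/13}$. Since
$K^{4N\delta}=K^{HN/12}$, we obtain
\[
 \Prob(\mathcal N)\le CK^{-HN/6}.
\]

This bound is summable, and $\zeta$ is almost surely regular for all large $N$.
Almost every $\zeta\in\mathcal Z$ therefore satisfies
\[
 I_\zeta(K^{-3N})>g^{n_2}\quad\text{for all large }N .
\]
A covering argument gives $I_\zeta(r)\ge cI_\zeta(r')$ for $r\le r'$. The lower
bound in (\ref{main}) follows for any
\[
 0<\beta<\frac{\alpha\kappa_0\ln g}{18\ln K}.
\]
The numbers $\alpha,K,g,\kappa_0$ depend only on $\eps_m,H,c_1,c_2$. This proves
(a).

For (b), Eqs.~(\ref{stab}) and (\ref{cut}) give
\[
 \langle|E_{\zeta_\xi}-E_\zeta|^2\rangle_{B_r(X)}
 \le C\xi^{\gamma\alpha}r^{-3}\le C
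 \quad\text{for }r\ge\xi^{\gamma\alpha/3}.
\]
Thus $\frac12I_\zeta(r)-C\le I_{\zeta_\xi}(r)\le2I_\zeta(r)+C$. The constants in the
lower bound are absorbed by using (a) with a slightly larger admissible $\beta$.

For (c), the bounded moments are given by (\ref{stab}). For $q\ge2$, Jensen's
inequality on the brightest cylinder bounds the $q$th moment below by
$cr^{3-\beta q/2}$. Take $r=\xi^{\gamma\alpha/3}$ for the surface with cutoff, and
let $r\to0$ for the limiting surface. This completes the proof of
Theorem~\ref{t_nf}. \qed

\section{CONCLUDING REMARKS}
\label{sec_con}

For two-dimensional self-affine metal surfaces, the limit of vanishing cutoff
separates the far field from the near field. Reflectance and absorption converge at
a power rate. The peak intensity diverges at least as a power, almost surely and at
fixed loss, and so do the high moments of the field. The sensitivity to the cutoff
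observed in Ref.~\onlinecite{source} thus becomes, for surfaces rough in both
directions, an asymptotic theorem valid for every Hurst exponent.

The divergence occurs for every incident polarization, whereas no significant
$s$-polarized enhancement was found for one-dimensional profiles.\cite{source} The
reason is that a cascade amplifies a lateral field of any orientation, and such a
field is always present in the metal. No tuning to a plasmon resonance is required.

The result has definite limits. We have not determined the optimal exponent, and
the value of $\beta$ supplied by the proof is small and is not a quantitative
prediction. In particular, we have not decided whether the fourth moment, which is
the usual estimate of the mean SERS enhancement, diverges for silver. The holes in
the proof are bounded in both lateral directions, so Theorem~\ref{t_nf} makes no
claim about one-dimensional profiles. Finally, we have assumed a local dielectric
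function. In a real metal, nonlocal response is expected to stop the growth at the
nanometer scale or below.\cite{toscano} Our result shows that ohmic loss and retardation
alone do not stop it.

\end{document}
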